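\documentclass[10pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1} (Restated).}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gn}{G_{\{2\}^n}}

\begin{document}

\title{Zeros of the quasimodular forms $\Gn$ near every cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all zeros of the quasimodular form $\Gn$, for every $n>0$. Exactly $n$ zeros are attached to each rational cusp, and there are no others. They are given by $n$ convergent power series whose constant terms are the zeros of a Laguerre polynomial. The cusps $0$ and $1/2$ give the theorem of Kina and Shin on two vertical half-lines, and the case $n=1$ is Watson's description of the zeros of $E_2$. Thus the count of $n$ zeros per cusp conjectured by Kina and Shin is correct. The location in their conjecture is not: for large $n$, no common vertical stretching of the Ford circles covers all the zeros. For $n=2$, we show that all zeros lie in Ford circles and that equivalent zeros differ by an integer.
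\end{abstract}

\maketitle

\section{Introduction}

The zero set of a quasimodular form of positive depth need not be invariant under $\Gamma=SL_2(\ZZ)$, so one fundamental domain does not determine it. We describe this set on the whole upper half-plane $\HH$ for a family of unbounded depth.

\subsection{The zeros of Eisenstein series}
For even $k\geq2$, let $E_k$ be the Eisenstein series with constant term $1$, and let $G_k=\zeta(k)E_k$. For $k\geq 4$, Rankin and Swinnerton-Dyer \cite{RS70} located the zeros of $E_k$ in the fundamental domain on the unit circle. The zeros of $E_2$ behave differently. Watson \cite{Wat52} parametrized them by the rational cusps through a convergent series; see the account of Sebbar \cite{Seb26}. El Basraoui and Sebbar \cite{BS10} showed that they fall into infinitely many $\Gamma$-orbits. Imamo\u{g}lu, Jermann and T\'oth \cite{IJT14}, and Wood and Young \cite{WY14}, proved that there is one zero very close to $a/c+\pi i/(6c^2)$ for each reduced fraction $a/c$, and no other. Van Ittersum and Ringeling \cite{IR24} studied the number of zeros of a general quasimodular form in translates of the fundamental domain, with closed formulas in depth one.

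\subsection{The forms $\Gn$}
The multiple Eisenstein series $\Gn$ has weight $2n$ and depth $n$. It may be defined by
\[
\sum_{n\geq0}\Gn X^n=\exp\Big(\sum_{m\geq1}(-1)^{m-1}G_{2m}\frac{X^m}{m}\Big).
\]
By \cite[Lemma 2.4]{KS26}, which rests on \cite{AOS24},
\begin{equation}\label{eq:eta}
\Gn=\frac{8^n\pi^{2n}}{(2n+1)!}\,\frac{D^n(\eta^3)}{\eta^3},\qquad D=\frac1{2\pi i}\frac{d}{d\tau}.
\end{equation}
Kina and Shin \cite[Theorem 1.1]{KS26} proved that each of the half-lines $\Real\tau=0$ and $\Real\tau=1/2$ carries exactly $n$ zeros of $\Gn$, all simple. They conjectured that every Ford circle, after a suitable vertical stretching, encloses exactly $n$ zeros, and that this accounts for all zeros. For $n=2$ they found two zeros in each Ford circle \cite[Theorem 1.9]{KS26}, leaving open whether there are others.

\subsection{Summary of results}
Let $L_n(u)=\sum_{j}\binom{n+1/2}{n-j}(-u)^j/j!$ be the Laguerre polynomial with parameter $1/2$, and let $0<x_{n,1}<\dots<x_{n,n}$ be its zeros. For each $k$, the equation
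\begin{equation}\label{eq:uk}
\sum_{m\geq0}(-1)^m(2m+1)\,L_n\big((2m+1)^2u\big)\,e^{-4m(m+1)u}\,p^{m(m+1)/2}=0
\end{equation}
has a unique formal solution with constant term $x_{n,k}$, namely
\[
u_k(p)=x_{n,k}+\frac{3L_n(9x_{n,k})}{L_n'(x_{n,k})}e^{-8x_{n,k}}\,p+\cdots\in\RR[[p]].
\]

\begin{thm}\label{thm:main}
Let $n>0$. Each $u_k$ has radius of convergence greater than $1$, and $\Real u_k(p)>0$ for $|p|\leq1$. For a reduced fraction $a/c$ with $c>0$, choose $d$ with $ad\equiv1\pmod c$ and put
\[
\tau_k(a/c)=\frac ac+\frac{\pi i}{4c^2\,u_k(e^{-2\pi id/c})}.
\]
Then $(a/c,k)\mapsto\tau_k(a/c)$ is a bijection from $\QQ\times\{1,\dots,n\}$ onto the set of zeros of $\Gn$ in $\HH$, and all these zeros are simple.
\end{thm}

In particular, the rescaled zeros $c^2(\tau_k(a/c)-a/c)$ lie on a closed analytic curve in $\HH$ that does not depend on the cusp. The mean value of its parametrization $\pi i/(4u_k(p))$, $|p|=1$, is $\pi i/(4x_{n,k})$. For $n=1$ this is $\pi i/6$, and the theorem is Watson's. Part (a) of the next statement shows that \cite[Theorem 1.1]{KS26} is the case $c\leq2$.

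\begin{cor}\label{cor:main}
\textup{(a)} For $r\in\QQ$ and $r_0\in\{0,1/2\}$, we have $\Real\tau_k(r)=r_0$ if and only if $r=r_0$.

\textup{(b)} Every zero of $G_{2,2}$ lies inside a Ford circle. Two zeros of $G_{2,2}$ are $\Gamma$-equivalent only if they differ by an integer.
\end{cor}

Part (b) settles the case $n=2$ of the Ford circle conjecture and of the inequivalence conjecture \cite[Conjecture 1.7]{KS26}. For large $n$, stretched Ford circles are the wrong regions.

\begin{thm}\label{thm:ford}
Let $n$ be sufficiently large. For every $M>0$, some zero of $\Gn$ lies outside the images of all closed Ford discs under $x+iy\mapsto x+iMy$.
\end{thm}

This includes the factor $M=(n+1)/2$ used in \cite[Figure 1]{KS26}. We do not compute the threshold for $n$, and we give no estimate of $u_k/x_{n,k}$ that is uniform in $n$.

The main step towards Theorem \ref{thm:main} concerns the functions
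\begin{equation}\label{eq:F}
F_n(\lambda,\tau)=\sum_{j=0}^n\binom{n+1/2}{n-j}\frac{(\tau-\lambda)^j}{j!}\,(\eta^3)^{(j)}(\tau).
\end{equation}
As in \cite{IJT14,WY14,IR24}, the value $\lambda=-d/c$ describes the zeros after a change of cusp. We let $\lambda$ move in the closed upper half-plane.

\begin{thm}\label{thm:key}
Let $n>0$ and $\Img\lambda\geq0$. Then $F_n(\lambda,\cdot)$ and $F_{n+1}(\lambda,\cdot)$ have no common zero in $\HH$. Neither do $\Gn$ and $G_{\{2\}^{n+1}}$.
\end{thm}

The last assertion is equivalent to \cite[Theorem 1.5]{KS26}. The proof here uses no transcendence theory.

\subsection{Organization of the paper}
Section \ref{sec:two} records the modular invariance of $F_n$. Section \ref{sec:hermite} contains estimates for Hermite polynomials that are uniform in the degree, and Section \ref{sec:key} uses them to prove Theorem \ref{thm:key}. Theorem \ref{thm:main} and Corollary \ref{cor:main} follow in Section \ref{sec:global} by a covering argument. Theorem \ref{thm:ford} is proved in Section \ref{sec:ford}.

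\section{The zero set in two variables}\label{sec:two}

Sums over $t$ run through the positive odd integers, and $\chi(t)=(-1)^{(t-1)/2}$. Jacobi's formula $\eta^3=\sum\chi(t)te^{\pi it^2\tau/4}$ gives
\begin{equation}\label{eq:Fsum}
F_n(\lambda,\tau)=\sum_t\chi(t)\,t\,L_n(t^2u)\,e^{\pi it^2\tau/4},\qquad u=\frac{\pi}{4i}(\tau-\lambda).
\end{equation}
Thus $F_n=0$ is equation \eqref{eq:uk} with $p=e^{2\pi i\lambda}$. Note that $F_n(\tau,\tau)\neq0$.

The function $\Psi_n=F_n/((\tau-\lambda)^n\eta(\tau)^3)$ is holomorphic on $\mathbb P^1(\CC)\times\HH$ off the diagonal. Let $Z_n$ be its zero set. It is closed in $\mathbb P^1(\CC)\times\HH$. By \eqref{eq:eta}, we have $(\infty,\tau)\in Z_n$ if and only if $\Gn(\tau)=0$.

\begin{lem}\label{lem:inv}
The set $Z_n$ is invariant under the diagonal action of $\Gamma$. At each point of $Z_n\setminus Z_{n+1}$ we have $\partial_\tau\Psi_n\neq0$, so $Z_n$ is locally the graph of a holomorphic function $\tau(\lambda)$.
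\end{lem}

\begin{proof}
The generating function $\sum L_n(u)X^n=(1-X)^{-3/2}e^{-uX/(1-X)}$ gives, for $\tau'$ near $\tau$,
\[
\Big(\frac{\tau'-\lambda}{\tau-\lambda}\Big)^{3/2}\frac{\eta(\tau')^3}{\eta(\tau)^3}
=\sum_{n\geq0}\Psi_n(\lambda,\tau)\Big(\frac{(\tau'-\tau)(\tau-\lambda)}{\tau'-\lambda}\Big)^n .
\]
Apply $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ to $\lambda,\tau,\tau'$. The left side is unchanged, and the variable on the right is divided by $(c\tau+d)^2$. Hence $\Psi_n(g\lambda,g\tau)=(c\tau+d)^{2n}\Psi_n(\lambda,\tau)$.

The second claim is clear for $\lambda=\infty$. For finite $\lambda$, the identity $uL_n'=(n+1)L_{n+1}-(n+\frac32-u)L_n$ gives $(\tau-\lambda)\partial_\tau F_n=(n+1)F_{n+1}-(n+\frac32)F_n$.
\end{proof}

Let $h_\ell(z)=(2i)^{-\ell}H_\ell(iz)=\sum_j\frac{\ell!}{4^jj!(\ell-2j)!}z^{\ell-2j}$, where $H_\ell$ is the Hermite polynomial. We use the classical relations
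\begin{equation}\label{eq:h}
h_\ell'=\ell h_{\ell-1},\quad h_{\ell+1}=zh_\ell+\tfrac12h_\ell',\quad h_\ell''+2zh_\ell'=2\ell h_\ell,\quad h_{2n+1}(z)=n!\,zL_n(-z^2).
\end{equation}

\section{Hermite polynomials along a ray}\label{sec:hermite}

Throughout this section, fix $\ell\geq1$, $\alpha\geq0.68$, and $z$ with $\Real z>0$, $\Img z\geq0$ and $\Real z^2\geq-\alpha$. Put
\[
\nu=2\ell+1,\quad \zeta=\frac z{\sqrt\nu}=x+iy,\quad\theta=\arg\zeta,\quad \mu=y^2-x^2,\quad K=\nu x,\quad \sigma=\frac K\alpha .
\]
Then $\nu\mu\leq\alpha$, or equivalently $\sigma\mu\leq x$. For real $t$, define
\[
s(t)=t\zeta+\frac{h_\ell'(tz)}{\sqrt\nu\,h_\ell(tz)}\quad(t>0),\qquad w(t)=\sqrt{1+t^2\zeta^2}\quad(t\geq0),
\]
where $0\leq\arg w\leq\theta$. The differential equation in \eqref{eq:h} becomes
\begin{equation}\label{eq:ric}
s'=\nu\zeta\,(w^2-s^2).
\end{equation}

\subsection{The logarithmic derivative}
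We compare $s$ with $w$ by combining \eqref{eq:ric} with the reality of the zeros of $H_\ell$. On the real axis this is a familiar use of Laguerre's inequality; see, for example, \cite{Kra04}.

\begin{lem}\label{lem:s}
We have $|\arg(s-t\zeta)|\leq\theta$, and $\Img s\geq0$ if $t|\zeta|\geq1$. Moreover,
\[
\Img s\geq-\frac1{2Kt},\qquad \Real s\geq\Real w-\frac1{2Kt},\qquad Kt\,|s-w|\leq\frac{\Real w+|s-w|}{2\Real w+|s-w|}.
\]
\end{lem}

\begin{proof}
Let $\sqrt\nu\,v_j$ be the zeros of $H_\ell$. The function $f=H_\ell(X)e^{-X^2/2}$ satisfies $f''=(X^2-\nu)f$. So $ff'$ increases to $0$ on $[\sqrt\nu,\infty)$ and is negative there. Hence $|v_j|<1$ and $\sum(1-v_j^2)^{-1}=\sum(1-v_j)^{-1}<\nu$. With $\omega=t\zeta$,
\[
s=\omega+\frac1\nu\sum_j\frac1{\omega-iv_j}=\omega+\frac1\nu\sum_j\frac{\omega}{\omega^2+v_j^2}.
\]
Each term of the last sum has argument in $[-\theta,\theta]$. If $|\omega|\geq1$, its imaginary part is at least $-\Img\omega/(1-v_j^2)$. This proves the first two claims.

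Differentiating the first sum gives $|s'/\zeta|\leq1+\nu^{-1}\sum|\omega-iv_j|^{-2}=\Real s/(tx)$. By \eqref{eq:ric},
\[
|s^2-w^2|\leq\Real s/(Kt).
\]
Since $\Img w^2\geq0$, this gives the bound on $\Img s$. It also gives $Kt|s-w|\leq\Real s/(\Real s+\Real w)$, from which the other two bounds follow.
\end{proof}

Write $w^2=1-V+iI$, so that $V=\mu t^2$ and $I=2xyt^2$. If $V>0$, then $x\geq\sigma\mu$ and $y^2\geq\mu$ give
\begin{equation}\label{eq:I}
I^2\geq4\sigma^2V^3/t^2 .
\end{equation}
It follows that, for $\gamma>0$,
\begin{equation}\label{eq:gamma}
\gamma^2/t^2+0.385\,\gamma/\sigma\leq1\quad\Longrightarrow\quad t\Real w(t)\geq\gamma .
\end{equation}
Indeed, $\Real w\geq1$ if $V\leq0$. If $V>0$ and $\Real w<\gamma/t$, then $(\Real w)^2=1-V+I^2/(2\Real w)^2$ gives $\gamma^2/t^2>1-V+\sigma^2V^3/\gamma^2\geq1-2\gamma/(3\sqrt3\sigma)$, contrary to the hypothesis.

\begin{lem}\label{lem:table}
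Take any column of the following table, and suppose that $\sigma\geq\sigma_0$.
\[
\begin{array}{c|cccccc}
\sigma_0&1.15&1.4&1.9&2.2&2.4&3.5\\\hline
\gamma_1&0.84&0.87&0.9&0.91&0.92&0.94\\
\gamma_3&1.85&2&2.2&2.3&2.36&2.5\\
\gamma_5&2.3&2.6&3&3.25&3.3&3.3\\
\ep_1&0.86&0.68&0.47&0.4&0.36&0.24\\
\ep_3&0.75&0.6&0.43&0.36&0.33&0.22
\end{array}
\]
For $t\geq j$ we have $t\Real w(t)\geq\gamma_j$ $(j=1,3,5)$ and $t|s(t)-w(t)|\leq\ep_j$ $(j=1,3)$. For $t\geq5$,
\[
\frac{|s(3)+1|}{|s(t)+1|}\leq C_t:=\frac{2+\ep_3/3}{1+(\gamma_5-\ep_3)/t}.
\]
\end{lem}

\begin{proof}
The entries satisfy $\gamma_j^2/j^2+0.385\gamma_j/\sigma_0\leq1$ and $0.68\sigma_0\ep_j(2\gamma_j+\ep_j)\geq\gamma_j+\ep_j$. So the first two bounds follow from \eqref{eq:gamma} and Lemma \ref{lem:s}.

For the third, put $\gamma=\gamma_5/t\leq2/3$ and $\rho=\max(1,|w(t)|)$. As $w(3)^2$ is a convex combination of $1$ and $w(t)^2$, we have $|w(3)|\leq\rho$. Also $|w(t)+1|\geq\frac12(1+\gamma)(1+\rho)$. This is clear if $\rho=1$. If $\rho>1$, then
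\[
|w(t)+1|^2\geq(1+\rho)^2-2(\rho-\gamma)\geq(1+\rho)^2\Big(1-\frac1{2(1+\gamma)}\Big)\geq\frac{(1+\rho)^2(1+\gamma)^2}4 .
\]
The quotient is therefore at most $(1+\rho+\ep_3/3)/(\frac12(1+\gamma)(1+\rho)-\ep_3/t)$, which is largest at $\rho=1$.
\end{proof}

\subsection{Log-concavity}
The function $|h_\ell(tz)|$ oscillates when $z$ is near the imaginary axis. We therefore work with
\[
\EE_{t_0}(t)=|h_\ell(tz)|\,|s(t)+w(t_0)|\,e^{-\alpha t^2}\qquad(t_0\geq0).
\]

\begin{lem}\label{lem:env}
Let $\sigma^*=\sigma+1/(22\sigma^3)$ and $1\leq t\leq t'$. Then
\begin{align}
\EE_0(t')/\EE_0(t)&\leq\exp\big(\alpha(t'-t)(\sigma^*-\tfrac{t+t'}2)\big),\label{eq:env1}\\
\EE_0(t)/\EE_0(1)&\leq\exp\big(\alpha(\sigma(t-1)-\tfrac{t^2-1}2+\tfrac{t^3-1}{6t})\big).\label{eq:env2}
\end{align}
If $\sigma\geq2.4$ and $t_0\geq3$, then
\begin{equation}\label{eq:env3}
\EE_{t_0}(t_0-2)\,\EE_{t_0}(t_0+2)\leq0.067\,\EE_{t_0}(t_0)^2 .
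\end{equation}
\end{lem}

\begin{proof}
Put $m=w(t_0)$. By \eqref{eq:ric}, the logarithmic derivative of $h_\ell(tz)(s+m)$ is $\nu\zeta\big(m-t\zeta+\frac{w^2-m^2}{s+m}\big)$. Hence
\[
(\log\EE_{t_0})'=A-(t-t_0)B,\qquad B=2\alpha-\nu\mu-(t+t_0)R,\qquad R=\nu\Real\frac{\zeta^3}{s+m}.
\]
Here $A$ does not depend on $t$, and $A=K$ if $t_0=0$.

Suppose that $\theta\leq\pi/4$. The number $v=(s-t\zeta)+(m+t_0\zeta)^{-1}=s+m-(t+t_0)\zeta$ has $|\arg v|\leq\theta$. So
\[
B-2\alpha=\nu\Real\Big(\frac1{\zeta^2}+\frac{t+t_0}{\zeta v}\Big)^{-1}\geq0 ,
\]
and all three claims follow by integration.

Now let $\theta>\pi/4$. We have $B\geq\alpha-(t+t_0)R$, so we must bound $R$ where it is positive. The argument of $\zeta^3/(s+m)$ lies in $[2\theta,4\theta]$, and in $[2\theta,3\theta]$ if $t|\zeta|\geq1$. Thus $R>0$ forces $\theta>3\pi/8$ and $t|\zeta|<1$. In this case $y^2>3x^2$. With $\varrho=x/y$, the formula $\zeta^3=-x(3y^2-x^2)-iy(y^2-3x^2)$ gives
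\begin{equation}\label{eq:R}
R\leq\nu y(y^2-3x^2)\,\frac{-\Img(s+m)-3\varrho\Real(s+m)}{|s+m|^2}.
\end{equation}
For $t_0=0$ the fraction is at most $1/2$, so $R\leq\alpha|\zeta|/2$. Integrating $t^2R$ from $1$ up to at most $1/|\zeta|$ gives \eqref{eq:env2}.

Next, $\nu y(y^2-3x^2)\leq\nu\mu^2/y\leq\alpha^2\varrho/K$. Where $R>0$, Lemma \ref{lem:s} and \eqref{eq:R} give
\begin{equation}\label{eq:R2}
R\leq\frac{\alpha^2\varrho}{K(\Real m)^2}\Big(\frac1{2Kt}-\Img m-3\varrho\Real m\Big)\leq\frac{\alpha^2}{48K^3(\Real m)^3t^2}.
\end{equation}
The last step maximizes over $\varrho$. Since $48\alpha^2>22$, the case $t_0=0$ gives \eqref{eq:env1}.

For \eqref{eq:env3}, suppose that $R>0$ at some $t\geq t_0-2\geq t_0/3$. Then \eqref{eq:R2} gives
\[
\frac1{2Kt}>2\sqrt{3\varrho\Real m\Img m}=2\sqrt3\,xt_0 .
\]
Hence $\mu t_0^2\leq3xt_0t/\sigma<\sqrt3/(4K\sigma)<0.111$, and $(\Real m)^2>0.889$. So $R\leq1/(378t^2)$ for all $t\geq t_0-2$. Therefore
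\[
\int_{t_0-2}^{t_0+2}|t-t_0|B\,dt\geq4\alpha-\frac1{378}\Big(\frac4{t_0-2}+\frac4{t_0+2}\Big)>2.707,
\]
and $e^{-2.707}<0.067$.
\end{proof}

\begin{lem}\label{lem:kappa}
Let $T_t=|h_\ell(tz)|e^{-\alpha t^2}$. For odd $t\geq3$ we have $T_{t-2}T_{t+2}\leq\kappa T_t^2$, with $\kappa=1/8$ if $\sigma\geq2.4$, and $\kappa=0.106$ if $\sigma\geq3.5$.
\end{lem}

\begin{proof}
Write $w=w(t)$ and $w_\pm=w(t\pm2)$, and similarly for $s$. We first show that
\begin{equation}\label{eq:103}
|w_-+w|\,|w_++w|\geq\tfrac{10}3|w|^2 .
\end{equation}
Put $\xi=1-\Real w^{-2}=1-\frac{1-V}{(1-V)^2+I^2}$ and $\beta=t/9.6$. We claim that
\[
-\beta\leq\xi\leq1+\min(\beta,16\beta^2/27).
\]
If $V\leq0$, then $0\leq\xi\leq1$. Otherwise $I^2\geq V^3/(4\beta^2)$ by \eqref{eq:I}. For $V\geq1$ the claim follows from $0\leq\xi-1\leq\min(1/(2I),(V-1)/I^2)$. For $0<V<1$ we have $\xi\leq1$, and we need
\[
\beta(1-V)^2+(1+\beta)I^2\geq V(1-V).
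\]
This is clear if $V\leq\beta(1-V)$. If not, then $(1+\beta)I^2\geq V^2/(4\beta)$, and the inequality of arithmetic and geometric means applies.

Since $(w_\pm/w)^2=1\pm4(t\pm1)(1-w^{-2})/t^2$ and $\Real(w_\pm/w)>0$, we have
\[
|1+w_\pm/w|\geq1+\sqrt{1\pm4(t\pm1)\xi/t^2}.
\]
If $\xi\leq0$, the product of these two bounds is at least $\frac53\cdot2$. If $\xi>0$, put $v=4(t-1)\xi/t^2$. For $t=3$ the claim gives $v\leq0.941$, and the product is $(1+\sqrt{1+2v})(1+\sqrt{1-v})$. For $t\geq5$ it gives $v\leq0.82$, and the product is at least $(1+\sqrt{1+v})(1+\sqrt{1-v})$. Both functions of $v$ are log-concave and exceed $10/3$ at the endpoints. This proves \eqref{eq:103}.

By \eqref{eq:env3}, \eqref{eq:103} and Lemma \ref{lem:table},
\[
\frac{T_{t-2}T_{t+2}}{T_t^2}\leq\frac{0.067\,|s+w|^2}{|s_-+w|\,|s_++w|}
\leq0.067\cdot1.2\cdot\frac{\big(1+\frac{\ep_3}{2\gamma_3}\big)^2}{\big(1-\frac{\ep_1}{\gamma_1+\gamma_3/3}\big)\big(1-\frac{\ep_3}{\gamma_3+\gamma_5}\big)}.
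\]
For $t\geq5$ we used $\ep_3/\gamma_3\leq\ep_1/(\gamma_1+\gamma_3/3)$. The last fraction is less than $1.55$ in the column $2.4$, and less than $1.315$ in the column $3.5$.
\end{proof}

\subsection{Quotients of consecutive polynomials}
Put $r_t=t(s(t)+t\zeta)$. By \eqref{eq:h},
\begin{equation}\label{eq:r}
t\,h_{\ell+1}(tz)=\tfrac12\sqrt\nu\;r_t\,h_\ell(tz).
\end{equation}

\begin{lem}\label{lem:r}
\textup{(a)} In the situation of Lemma \ref{lem:table}, $|r_1/r_t|\leq(1+\ep_1)/(t-\ep_3)$ for $t\geq3$.

\textup{(b)} If $\sigma\geq2.4$, then $|r_5/r_3|<4.5$.

\textup{(c)} Let $\sigma\geq3.5$ and $\Delta_t=|r_{t+2}-r_t|$ for odd $t$. Then $\Delta_t>0$. Moreover, $\Delta_{t-2}\leq3.9\Delta_t$ for $t\geq3$, and $\Delta_t\leq3.9\Delta_{t-2}$ for $t\geq5$.
\end{lem}

\begin{proof}
Let $P_t=t(w+t\zeta)$ and $Q_t=t(w-t\zeta)$, so that $|r_t-P_t|=t|s-w|$. We have $t\frac d{dt}\log(P_t/t)=t\zeta/w$, and this has positive real part. So $|P_t|/t$ increases from the value $1$ at $t=0$. This gives (a).

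For $3\leq t\leq5$, the relation $(t\zeta/w)^2=1-w^{-2}$ gives
\[
(\Real(t\zeta/w))^2\leq1+(\Img w^{-1})^2\leq1+(2\Real w)^{-2}<9/4 .
\]
Thus $|P_5/P_3|\leq(5/3)^{5/2}<3.6$. So $|r_5/r_3|\leq(10.8+0.33)/(3-0.33)$, which proves (b).

For (c), the relations $P_tQ_t=t^2$ and $P_t-Q_t=2\zeta t^2$ give $(P_{t'}-P_t)(P_t+Q_{t'})=(t'^2-t^2)P_t^2/t^2$. As $P_t+Q_t=2tw$, it follows that
\begin{equation}\label{eq:PP}
\frac{P_{t+2}-P_t}{P_t-P_{t-2}}=\frac{t+1}{t-1}\cdot\frac{1+\delta_-}{1+\delta_+},\qquad\delta_\pm=\frac{Q_{t\pm2}-Q_t}{2tw(t)}.
\end{equation}
By \eqref{eq:I}, $|w(t)|^2\geq\psi(t):=\min_{V\geq0}((1-V)^2+49V^3/t^2)^{1/2}$. The function $\psi$ decreases and $t\psi(t)$ increases. Also $\psi(3)>0.79$, $\psi(5)>0.69$ and $\psi(7)>0.6$. Since $|dQ_t/dt|=|w-t\zeta|^2/|w|\leq1/|w|$, we get
\[
|\delta_-|\leq\frac1{t\psi(t)},\qquad|\delta_+|\leq\frac1{t\sqrt{\psi(t)\psi(t+2)}}.
\]
Both bounds decrease in $t$. They are below $0.46$ at $t=3$, and below $0.29$ and $0.311$ respectively at $t=5$. So the modulus of \eqref{eq:PP} is at least $1/2$ for $t\geq3$, and at most $2.81$ for $t\geq5$. Finally, $|P_{t+2}-P_t|\geq2$. Lemma \ref{lem:table} now gives $\Delta_t>0$, and in the stated ranges
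\[
\frac{\Delta_{t-2}}{\Delta_t}\leq\frac{4+0.46}{2-0.44}<3.9,\qquad\frac{\Delta_t}{\Delta_{t-2}}\leq\frac{5.62+0.44}{2-0.44}<3.9.\qedhere
\]
\end{proof}

\section{Absence of common zeros}\label{sec:key}

\subsection{Series with small second quotients}
The next lemma is a dominant-term argument in the tradition of Hutchinson \cite{Hut23}. Call two nonzero numbers \emph{balanced} if the modulus of their quotient lies in $[3/4,4/3]$.

\begin{lem}\label{lem:seq}
Let $b_0,b_1,\ldots$ be nonzero complex numbers with $|b_{j-1}b_{j+1}|\leq\kappa|b_j|^2$ for $j\geq1$.

\textup{(a)} If $\kappa\leq1/8$ and $\sum b_j=0$, then some pair $b_j,b_{j+1}$ is balanced.

\textup{(b)} Let $\kappa\leq0.106$, and let $b_j,b_{j+1}$ be balanced. If $f_{j+1}\neq f_j$ and $|f_{i+1}-f_i|\leq3.9^{|i-j|}|f_{j+1}-f_j|$ for all $i$, then $\sum f_ib_i\neq0$.
\end{lem}

\begin{proof}
(a) Normalize a largest term to have modulus $1$. If no pair is balanced, its neighbours have moduli at most $\rho$ and $1/(8\rho)$ for some $\rho\in[1/6,3/4]$. The other terms then contribute at most $\varphi(\rho)+\varphi(1/(8\rho))$ in total, where $\varphi(\rho)=\sum_{k\geq1}\rho^k8^{-k(k-1)/2}$. By convexity this is at most $\varphi(3/4)+\varphi(1/6)<0.822+0.171<1$, a contradiction.

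(b) The argument is symmetric in the two directions, so assume that $|b_j|=1$ and $|b_{j+1}|=\rho\in[3/4,1]$. We use (b) only when $\sum b_i=0$, and this is part of its hypothesis from now on; it then suffices to treat $\sum(f_i-f_{j+1})b_i$. Relative to the term $i=j$, the remaining terms contribute at most
\[
\sum_{k\geq1}0.106^{k(k+1)/2}\big(\rho^{-k}(1+S_k)+\rho^{k+1}S_k\big),\qquad S_k=3.9+\dots+3.9^k .
\]
This is convex in $\rho$, and it is less than $0.99$ at $\rho=3/4$ and at $\rho=1$. Thus $\sum(f_i-f_{j+1})b_i\neq0$. In other words, $\sum b_i$ and $\sum f_ib_i$ do not both vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Write $\overline\HH=\HH\cup\RR\cup\{\infty\}$.

\begin{restated}{thm:key}
For $n>0$, no point $(\lambda,\tau)$ of $Z_n\cap Z_{n+1}$ has $\lambda\in\overline\HH$.
\end{restated}

\begin{proof}
Suppose that $(\lambda,\tau)$ is such a point. By Lemma \ref{lem:inv} we may take $\tau$ in the standard fundamental domain. Then $\alpha:=\frac\pi4\Img\tau\geq\pi\sqrt3/8>0.68$. Put $N=2n+1$.

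If $\lambda=\infty$, the series $\sum\chi(t)t^Ne^{\pi it^2\tau/4}$ vanishes both with and without an extra factor $t^2$. This contradicts Lemma \ref{lem:seq}, with $\kappa=e^{-8\alpha}$. So $\lambda$ is finite.

If $n=1$, then $F_1/\eta^3=\frac32-uE_2=0$. Ramanujan's formula $12DE_2=E_2^2-E_4$ then gives $F_2/\eta^3=-u^2E_4/3$. So $\tau=(\pm1+i\sqrt3)/2$, where $E_2=3/(\pi\Img\tau)$. This gives $\lambda=\bar\tau\notin\overline\HH$.

Let $n\geq2$ and $z^2=-u\neq0$. The hypothesis $\Img\lambda\geq0$ says that $\Real z^2\geq-\alpha$. By \eqref{eq:Fsum} and \eqref{eq:h}, there are numbers $\omega_t$ of modulus $1$ with
\begin{equation}\label{eq:two}
\sum_t\omega_te^{-\alpha t^2}h_N(tz)=0,\qquad\sum_t\omega_te^{-\alpha t^2}\,t\,h_{N+1}(tz)=0 .
\end{equation}
Using parity and complex conjugation, we may assume that $\Real z\geq0$ and $\Img z\geq0$. Write $\sigma_\ell=\sqrt{2\ell+1}\Real z/\alpha$. Since $N\geq5$,
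\[
\sigma_N\leq\sigma_{N+1}\leq\sqrt{13/11}\,\sigma_N .
\]
In the exponentials estimated below, the coefficient of $\alpha$ is negative, so we may replace $\alpha$ by $0.68$.

\smallskip
\emph{Case 1: $\sigma_{N+1}\leq1.26$.}
Suppose first that $\Real z>0$, and use Section \ref{sec:hermite} with $\ell=N+1$. Since $h_{N+1}'=(N+1)h_N$, a combination of the equations \eqref{eq:two} reads
\[
\sum_t\omega_te^{-\alpha t^2}h_{N+1}(tz)(s(t)+t)=0 .
\]
Relative to the first term, the others contribute at most
\[
\Sigma=\sum_{t\geq3}\Big(1+\frac{t-1}{1+\Real s(t)}\Big)\frac{\EE_0(t)}{\EE_0(1)} .
\]
The bracket is at most $t$. We list the contributions of $t=3$, $t=5$ and $t\geq7$ separately.
\begin{itemize}
\item If $\sigma\leq0.4$, then \eqref{eq:env2} gives $\Sigma\leq0.910+0.071+0.001$.
\item If $0.4\leq\sigma\leq1.1$, then $\sigma^*\leq1.135$, and \eqref{eq:env1} gives $\Sigma\leq0.926+0.032+0.001$.
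\item If $1.1\leq\sigma\leq1.26$, then $\sigma^*\leq1.283$. Also $\Real w(3)\geq0.6$ by \eqref{eq:gamma}, so $\Real s(3)\geq0.377$ by Lemma \ref{lem:s}. Now \eqref{eq:env1} gives $\Sigma\leq0.926+0.047+0.001$.
\end{itemize}
Thus the first term dominates, with $\Sigma<0.99$. This domination passes to the limit $\Real z=0$. There the first term is still nonzero, because either $s(1)$ is purely imaginary or $h_{N+1}(z)=0\neq h'_{N+1}(z)$. In each case we have a contradiction.

\smallskip
From now on $\sigma_N\geq1.15$. Put $T_t=|h_N(tz)|e^{-\alpha t^2}$ and $U_t=t|h_{N+1}(tz)|e^{-\alpha t^2}$, and let $r_t$ refer to $\ell=N$. By \eqref{eq:r}, $U_t$ is proportional to $|r_t|T_t$.

\smallskip
\emph{Case 2: $1.15\leq\sigma_N\leq2.4$.}
Eliminating the term $t=1$ from \eqref{eq:two} gives
\[
U_3(1-|r_1/r_3|)\leq\sum_{t\geq5}U_t(1+|r_1/r_t|).
\]
Lemma \ref{lem:table} for $\ell=N+1$ gives $U_t/U_3\leq\frac t3C_t\,\EE_0(t)/\EE_0(3)$. We have $\sigma_{N+1}^*\leq2.612$ and $C_t\leq2.25$. So \eqref{eq:env1} and Lemma \ref{lem:r}(a) yield
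\[
1\leq\Lambda\,e^{-0.68(8-2\sigma_{N+1}^*)},\qquad
\Lambda=\frac{1+(1+\ep_1)/(5-\ep_3)}{1-(1+\ep_1)/(3-\ep_3)}\Big(\frac53C_5+0.06\Big),
\]
where $0.06$ accounts for the terms $t\geq7$. On each interval below, use the column of Lemma \ref{lem:table} given by its left endpoint. This gives the upper bounds
\[
\begin{array}{c|cccc}
\sigma_N&[1.15,1.4]&[1.4,1.9]&[1.9,2.2]&[2.2,2.4]\\\hline
\sigma_{N+1}^*&1.535&2.071&2.396&2.612\\
e^{-0.68(8-2\sigma_{N+1}^*)}&0.036&0.073&0.113&0.152\\
\Lambda&24.3&12.4&7.5&6.4
\end{array}
\]
The product of the last two rows is always less than $1$, a contradiction.

\smallskip
\emph{Case 3: $\sigma_N\geq2.4$.}
By Lemma \ref{lem:kappa}, both series in \eqref{eq:two} satisfy Lemma \ref{lem:seq}(a). So each of $(T_t)$ and $(U_t)$ has a balanced pair of consecutive terms. In both sequences the quotients of consecutive terms decrease.

Suppose that $T_1,T_3$ are balanced. Lemmas \ref{lem:kappa} and \ref{lem:r} give
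\[
\frac{U_3}{U_1}\geq\frac34\cdot\frac{2.67}{1.36}>\frac43,\qquad\frac{U_5}{U_3}<4.5\cdot\frac18\cdot\frac43=\frac34 .
\]
Then $(U_t)$ has no balanced pair, which is impossible.

So $T_t,T_{t+2}$ are balanced for some $t\geq3$, and hence $T_5/T_3\geq3/4$. If $\sigma_N\leq3.5$, then Lemma \ref{lem:table} and \eqref{eq:env1} would give $T_5/T_3\leq1.33\,e^{-0.68\cdot0.99}<0.68$. Therefore $\sigma_N>3.5$. By Lemmas \ref{lem:kappa} and \ref{lem:r}(c), we can now apply Lemma \ref{lem:seq}(b) to the first series in \eqref{eq:two}, whose sum is zero, with multipliers $r_t$. By \eqref{eq:r}, the second series does not vanish. This completes the proof.
\end{proof}

\section{Global structure of the zeros}\label{sec:global}

Fix $n>0$. Let $X=Z_n\cap(\overline\HH\times\HH)$ and $X^\circ=Z_n\cap(\HH\times\HH)$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. By Lemma \ref{lem:inv} and Theorem \ref{thm:key}, $Z_n$ is the graph of a holomorphic function $\tau(\lambda)$ near every point of $X$. We call the connected components of $X^\circ$ \emph{sheets}. Each point of $X$ has a neighbourhood that meets $X^\circ$ in a graph over a disc or a half-disc. So the closures of the sheets in $X$ are the connected components of $X$.

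\subsection{The sheets}
The function $e^{-\pi i\tau/4}F_n$ is a polynomial of degree at most $n$ in $u$. Its coefficients are holomorphic in $q=e^{2\pi i\tau}$, and it equals $L_n(u)$ at $q=0$. For large $Y$, the part of $Z_n$ with $\Img\tau>Y$ is therefore the disjoint union $W$ of the connected sets
\[
W_k=\Big\{\Big(\tau-\frac{4i}\pi\widetilde u_k(q),\,\tau\Big):\Img\tau>Y\Big\}\qquad(1\leq k\leq n).
\]
Here $\widetilde u_k$ is holomorphic and $\widetilde u_k(0)=x_{n,k}$. Enlarge $Y$ so that $\Img\lambda>1$ on $W$. Every point of $X$ is $\Gamma$-equivalent to a point of $W$ or of the compact set
\[
X_0=\{(\lambda,\tau)\in X:|\Real\tau|\leq\tfrac12,\ \tfrac{\sqrt3}2\leq\Img\tau\leq Y\}.
\]

\begin{lem}\label{lem:graph}
Every sheet is the graph of a holomorphic map $\phi:\HH\to\HH$.
\end{lem}

\begin{proof}
The function $|d\tau/d\lambda|\Img\lambda/\Img\tau$ is $\Gamma$-invariant on $X^\circ$. It extends continuously to $X$; near $\lambda=\infty$, use the coordinate $-1/\lambda$. On $W$ it tends to $1$ as $\Img\tau\to\infty$. Hence it is bounded.

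So, along a partial lift of a smooth compact path in the $\lambda$-half-plane, $\tau$ has finite hyperbolic length and converges in $\HH$. Since $Z_n$ is closed and locally a graph, the lift extends to the whole path. The monodromy theorem finishes the proof.
\end{proof}

Let $S_k$ be the sheet containing $W_k$, and let $\phi_k$ be the corresponding map. Since $W_k$ is $\Gamma_\infty$-stable, $\frac\pi{4i}(\phi_k(\lambda)-\lambda)$ is a holomorphic function of $p=e^{2\pi i\lambda}$ on $0<|p|<1$. On $W_k$ we have $p=qe^{8\widetilde u_k(q)}$, which is invertible near $q=0$. So this function extends to $p=0$ with value $x_{n,k}$. It solves \eqref{eq:uk}, and is therefore $u_k$. Thus $u_k$ converges for $|p|<1$, and
\begin{equation}\label{eq:phi}
\phi_k(\lambda)=\lambda+\frac{4i}\pi u_k(e^{2\pi i\lambda}).
\end{equation}
In particular, the $S_k$ are distinct. From $\Img\phi_k>0$ we get $\Real u_k>\frac18\log|p|$. By the minimum principle, $\Real u_k>0$ for $|p|<1$.

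\begin{lem}\label{lem:sheets}
Every sheet has the form $gS_k$ with $g\in\Gamma$. We have $gS_k=S_l$ if and only if $k=l$ and $g\in\Gamma_\infty$.
\end{lem}

\begin{proof}
Let $S$ be a sheet, with map $\phi$, and suppose that $\Gamma S$ does not meet $W$. The set $\Gamma S$ is closed in $X^\circ$. The hyperbolic distance $\operatorname{dist}(\lambda,\tau)$ is $\Gamma$-invariant and positive on $X^\circ$, and its sublevel sets in $X_0\cap X^\circ$ are compact. So it attains its minimum over $S$, say at $(\lambda_0,\phi(\lambda_0))$. Then
\[
\operatorname{dist}\big(\phi(\lambda_0),\phi(\phi(\lambda_0))\big)\geq\operatorname{dist}(\lambda_0,\phi(\lambda_0))>0 .
\]
By the Schwarz--Pick lemma, $\phi$ is an automorphism of $\HH$. It therefore takes values with $\Img\tau>Y$, so $S$ meets $W$. This contradiction proves the first claim.

By \eqref{eq:phi}, $\Img\phi_k(\lambda)-\Img\lambda$ has a positive lower bound on each half-plane $\Img\lambda\geq\ep>0$. So the iterates of $\phi_k$ tend to $\infty$. If $gS_k=S_l$, then $\phi_l=g\phi_kg^{-1}$, and comparing iterates gives $g\infty=\infty$. Hence $S_l=S_k$.
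\end{proof}

\begin{lem}\label{lem:boundary}
The map $\phi_k$ extends holomorphically across $\RR$, with values in $\HH$. The closure $\overline{S_k}$ in $X$ is its graph over $\HH\cup\RR$.
\end{lem}

\begin{proof}
Near any point $(\lambda^*,\tau^*)$ of $\overline{S_k}$, the local function $\tau(\lambda)$ extends $\phi_k$. Since $\Img\phi_k(iy)\to\infty$ as $y\to\infty$, we have $\lambda^*\neq\infty$. It remains to find a point of $\overline{S_k}$ over each $\lambda_0\in\RR$.

Take $\xi_j=(\lambda_j,\phi_k(\lambda_j))$ with $\lambda_j\to\lambda_0$ and $0<\Img\lambda_j<1$. If $g\xi_j\in W$, then $g\in\Gamma_\infty$ by Lemma \ref{lem:sheets}, contradicting $\Img\lambda_j<1$. So $g_j\xi_j\in X_0$ for some $g_j\in\Gamma$. Pass to a subsequence along which these points converge. Then $g_jS_k$ is eventually constant, and so is the coset $g_j\Gamma_\infty$. Hence suitable integer translates of the $\xi_j$ converge to a point $(\lambda^*,\tau^*)\in\overline{S_k}$. As $\lambda^*$ is finite, it lies in $\lambda_0+\ZZ$. Translating back gives the required point.
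\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{restated}{thm:main}
Each $u_k$ is holomorphic with positive real part on a neighbourhood of $|p|\leq1$. The points $\tau_k(a/c)$ are distinct simple zeros of $\Gn$, and there are no other zeros.
\end{restated}

\begin{proof}
The first assertion follows from \eqref{eq:phi} and Lemma \ref{lem:boundary}. The zeros of $\Gn$ form the fibre of $X$ over $\lambda=\infty$. They are simple by Lemma \ref{lem:inv} and Theorem \ref{thm:key}.

By Lemma \ref{lem:sheets}, $X$ is the disjoint union of the sets $g\overline{S_k}$, with $g\in\Gamma/\Gamma_\infty$ and $1\leq k\leq n$. The coset of $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is determined by $g\infty=a/c$. By Lemma \ref{lem:boundary}, $g\overline{S_k}$ has no point over $\infty$ if $c=0$, and exactly one otherwise. The second coordinate of that point is
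\[
g\phi_k(-d/c)=\frac ac-\frac1{c^2\big(\phi_k(-d/c)+d/c\big)}=\tau_k(a/c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Since $u_k$ has real coefficients, $2r_0-\overline{\tau_k(r)}=\tau_k(2r_0-r)$. The claim follows from the injectivity in Theorem \ref{thm:main}.

(b) We use the following result of \cite[Section 5]{KS26}. For real $\lambda$, each of the equations
\[
\lambda=\tau-\frac{\pi i}{G_2(\tau)\pm\sqrt{G_4(\tau)}}
\]
has a unique solution $\tau_\pm(\lambda)$ with $\Img\tau>1$. These solutions are distinct, depend continuously on $\lambda$, and commute with integer translations. Moreover, $\Img\tau_->1.46$, and $g\tau_\pm(-d/c)$ is a zero of $G_{2,2}$ whenever $c\neq0$.

By continuity, the graphs of $\tau_\pm$ lie in $X$. They are connected and $\Gamma_\infty$-stable. By Lemma \ref{lem:sheets}, the only $\Gamma_\infty$-stable components of $X$ are $\overline{S_1}$ and $\overline{S_2}$. So $\tau_\pm$ are the restrictions of $\phi_1,\phi_2$ to $\RR$, in some order. Hence every zero is of the form $g\tau_\pm(-d/c)$, and lies inside the Ford circle at $a/c$.

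If $\Img\tau\geq1.46$, the $q$-expansions give $|G_2+\sqrt{G_4}|>2.6$. Since $\pi/2.6<1.46$, we get $\Img\tau_+<1.46<\Img\tau_-$. Equivalent points with imaginary part greater than $1$ differ by an integer. So two equivalent zeros have the same sign $\pm$, and the same $d/c$ modulo $1$. They therefore differ by an integer.
\end{proof}

\section{Zeros outside stretched Ford circles}\label{sec:ford}

Let $\mathcal P$ be the union of the closed Ford discs and the half-plane $\Img\tau\geq1$. It is a closed, $\Gamma$-invariant subset of $\HH$.

\begin{lem}\label{lem:gap}
Let $0<y_0\leq1/9$. No path in $\mathcal P$ joins the lines $\Real\tau=-1$ and $\Real\tau=-2$ within the strip $0.95y_0\leq\Img\tau\leq1.05y_0$.
\end{lem}

\begin{proof}
For $j\geq3$, the Ford circles at $0$, $1/j$ and $1/(j-1)$ bound an open curvilinear triangle. It is disjoint from $\mathcal P$ and lies in $0<\Real\tau<1$. Two of its vertices have heights $1/A_j$ and $1/B_j$, where $A_j=1+(j-1)^2$ and $B_j=j^2+(j-1)^2$. The intervals $[1.1A_j,B_j/1.1]$ cover $[9,\infty)$. So one of these triangles contains an arc that crosses the strip from bottom to top. Its translate by $-2$ meets every path that joins the two lines within the strip.
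\end{proof}

\begin{restated}{thm:ford}
For large $n$, there is no $M>0$ such that the Ford discs, stretched vertically by $M$, contain all zeros of $\Gn$.
\end{restated}

\begin{proof}
Suppose that such an $M=M(n)$ exists for arbitrarily large $n$. Put $N=2n+1$ and $Y=\frac N{6\pi}\log\frac75$. By \cite[Theorem 1.3]{KS26}, there is a zero of height $\frac N{2\pi}\log3+o(1)$, and $M$ is at least this height. Hence $y_0:=Y/M<1/9$ for large $n$.

Let $L$ range over a fixed interval $[0,L_0]$, and $\delta$ over a compact subset of $\CC$. Put $\lambda'=-N^2/L\in\mathbb P^1(\RR)$ and $\tau'=iY+\delta$. Then $(\lambda',\tau')\in Z_n$ if and only if
\[
\sum_t\chi(t)\,t^Ne^{\pi it^2\tau'/4}\sum_j\frac{N!}{j!\,(N-2j)!}\Big(\frac{L}{\pi it^2(N^2+L\tau')}\Big)^j=0 .
\]
The inner sum is uniformly bounded and tends to $e^{L/(\pi it^2)}$. The function $\log t-\frac{t^2}{24}\log\frac75$ is strictly concave and takes equal values at $t=5$ and $t=7$. After division by $5^Ne^{-25\pi Y/4}$, the left side therefore converges uniformly to
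\[
\exp\Big(\frac{25\pi i\delta}4+\frac L{25\pi i}\Big)-\exp\Big(\frac{49\pi i\delta}4+\frac L{49\pi i}\Big).
\]
This has a simple zero at $\delta=-4L/(1225\pi^2)$. By Rouch\'e's theorem, there is a solution $\tau'=iY-4L/(1225\pi^2)+o(1)$ that depends continuously on $L$.

Put $\lambda=L/N^2$ and $\tau=-1/\tau'$. Then $(\lambda,\tau)\in Z_n$ by Lemma \ref{lem:inv}, and
\[
v:=-\frac1{\tau-\lambda}=\frac{\tau'}{1+\lambda\tau'}=iY-\beta L+o(1),\qquad
\beta=\frac1{\pi^2}\Big(\frac4{1225}-\frac{\log^2(7/5)}{36}\Big).
\]
We have $\beta>0$, since $\log\frac75<\frac{12}{35}$. Take $L_0=3/\beta$, and put $v^*=\Real v+i\Img v/M$.

If $\lambda=-d/c$ is rational and $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, then $g\tau=a/c+v/c^2$ is a zero of $\Gn$. By assumption, $\mathcal P$ contains $a/c+v^*/c^2=g(\lambda-1/v^*)$. So it contains the equivalent point $\omega(L)=v^*/(1-\lambda v^*)$. By density, $\omega(L)\in\mathcal P$ for all $L\in[0,L_0]$. But $\Real\omega(L)=-\beta L+o(1)$ and $\Img\omega(L)=(1+o(1))y_0$, uniformly in $L$. This contradicts Lemma \ref{lem:gap}.
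\end{proof}

\begin{thebibliography}{AOS24}

\bibitem[AOS24]{AOS24} T. Amdeberhan, K. Ono and A. Singh, \emph{MacMahon's sums-of-divisors and allied $q$-series}, Adv. Math. \textbf{452} (2024), 109820.

\bibitem[BS10]{BS10} A. El Basraoui and A. Sebbar, \emph{Zeros of the Eisenstein series $E_2$}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2289--2299.

\bibitem[Hut23]{Hut23} J. I. Hutchinson, \emph{On a remarkable class of entire functions}, Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.

\bibitem[IJT14]{IJT14} \"O. Imamo\u{g}lu, J. Jermann and \'A. T\'oth, \emph{Estimates on the zeros of $E_2$}, Abh. Math. Semin. Univ. Hambg. \textbf{84} (2014), 123--138.

\bibitem[IR24]{IR24} J.-W. van Ittersum and B. Ringeling, \emph{Critical points of modular forms}, Int. J. Number Theory \textbf{20} (2024), 2695--2728.

\bibitem[KS26]{KS26} K. Kina and G. Shin, \emph{Zeros of quasimodular forms defined by iterated sums}, arXiv:2609.12729.

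\bibitem[Kra04]{Kra04} I. Krasikov, \emph{New bounds on the Hermite polynomials}, arXiv:math/0401310.

\bibitem[RS70]{RS70} F. K. C. Rankin and H. P. F. Swinnerton-Dyer, \emph{On the zeros of Eisenstein series}, Bull. London Math. Soc. \textbf{2} (1970), 169--170.

\bibitem[Seb26]{Seb26} A. Sebbar, \emph{Zeros of $E_2$, quasi-periods, and Schwarz maps}, arXiv:2610.30025.

\bibitem[Wat52]{Wat52} G. N. Watson, \emph{Periodic sigma functions}, Proc. London Math. Soc. (3) \textbf{2} (1952), 129--149.

\bibitem[WY14]{WY14} R. Wood and M. P. Young, \emph{Zeros of the weight two Eisenstein series}, J. Number Theory \textbf{143} (2014), 320--333.

\end{thebibliography}

\end{document}
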